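# The Exact Complexity of Divergent Weighted Timed Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** The value problem for divergent weighted timed games is known to be EXPTIME-hard and in 3-EXPTIME. We show that it is complete for alternating doubly exponential time with exponentially many alternations. In particular, it is in 2-EXPSPACE and is 2-NEXPTIME-hard, already with five clocks and non-negative weights. For acyclic games it is complete for alternating exponential time with polynomially many alternations. In contrast, the value can be approximated in single exponential time, even for almost-divergent games and with the precision given in binary.

## 1. Previous and new results

The *value problem* asks whether the value of a configuration of a weighted timed game is at most a given threshold. It is undecidable in general, but decidable for non-negative weights under the strictly non-Zeno cost condition [ABM04, BCFL04]. Busatto-Gaston, Monmege and Reynier extended this condition to arbitrary weights, under the name *divergence*. The best previous bounds are as follows.

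* **Exact value.** The main theorem of [BMR17] states that the problem is EXPTIME-hard and in 2-EXPTIME for divergent games. The upper bound uses an estimate taken from [ABM04]: after $i$ steps of value iteration, the number of affine pieces is singly exponential in $i$. The corrected journal version [BMR23] proves **EXPTIME-hardness and membership in 3-EXPTIME**. Its Table 1 still lists 2-EXPTIME for non-negative weights, citing [ABM04, BCFL04].
* **Approximation.** For the larger class of *almost-divergent* games, the value problem is undecidable but the value can be approximated [BJM15, BMR18]. The bound in [BMR23] is **3-EXPTIME**, with 2-EXPTIME listed for non-negative weights.

Recent work treats two-clock almost-divergent games, solved in 3-EXPTIME [GOVW], and time-bounded games, approximated in 4-EXPTIME [VO26]. To our knowledge, the bounds above have not been improved.

Let $\mathrm{ATA}(t,a)$ be the class of languages decided by alternating Turing machines in time $t$ with at most $a$ alternations. With $p$ ranging over polynomials, put
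$$\mathrm{AEXP(poly)}=\bigcup_p \mathrm{ATA}(2^{p},p),\qquad \mathrm{A2EXP(exp)}=\bigcup_p \mathrm{ATA}(2^{2^{p}},2^{p}).$$
The second class contains 2-NEXPTIME and co-2-NEXPTIME, and is contained in 2-EXPSPACE. Completeness is under polynomial-time many-one reductions. Numbers are written in binary unless stated otherwise.

**Theorem 1.** *The value problem for divergent weighted timed games is $\mathrm{A2EXP(exp)}$-complete. Hardness holds with five clocks, rates in $\{0,1\}$, non-negative transition weights written in unary, an acyclic region graph, and the zero initial valuation.*

Call a game *acyclic* if its graph of locations is acyclic.

**Theorem 2.** *The value problem is $\mathrm{AEXP(poly)}$-complete for acyclic games. For each fixed $k\ge4$, it is also $\mathrm{AEXP(poly)}$-complete for divergent games with at most $k$ clocks and all numbers in unary.*

**Theorem 3.** *There are divergent five-clock games of size $O(p)$ whose value functions need at least $2^{2^{2^p}}$ convex affine pieces. There are acyclic four-clock games, with $O(p)$ locations and transitions and with bounded constants and weights, that need at least $2^{2^p}$ pieces.*

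**Theorem 4.** *Let an almost-divergent game with clock set $X$ and a rational configuration be given, of total size $m$. Let $\varepsilon$ be the reciprocal of a positive integer. In time $2^{\mathrm{poly}(m)}(1/\varepsilon)^{O(|X|)}$ one can decide whether the value is $+\infty$, $-\infty$ or finite, and in the last case compute it to within $\varepsilon$.*

Theorem 1 closes the gap left in [BMR23]. It also shows that the 2-EXPTIME bound stated in [BMR17] cannot hold, even for non-negative weights, unless 2-EXPTIME = 2-NEXPTIME.

Theorem 3 unconditionally refutes the singly exponential estimate on pieces as it is used in [BMR17, BMR18]. It also shows that triply exponential time is unavoidable for algorithms that list the pieces.

Theorem 4 saves two exponentials over [BMR23]. It matches the known lower bound, since deciding whether the value is $+\infty$ is EXPTIME-hard for divergent games [JT07, BMR17].

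**Sources of ideas.** The lower bounds use the doubling method of Fischer and Rabin [FiR74], Berman's connection between real addition and alternation [Ber80], and Savitch's recursion [Sav70]. Checking linear relations between clocks by means of costs comes from undecidability proofs [BBR05, BBM06, BJM15]. Section 5 reproves, in the form we need, the analysis of zero cycles, infinite values and unfoldings of [BJM15, BMR18, BMR23]. Those papers also use refined regions for approximation.

## 2. Preliminaries

A *weighted timed game* $G$ has a finite non-empty set $X$ of clocks and a finite set of locations, each owned by Min or Max. Some locations are *targets* and have no outgoing transitions. A transition $(\ell,g,Y,\ell')$ has a reset set $Y\subseteq X$ and a guard $g$, which is a conjunction of comparisons of clocks with natural numbers. Locations have integer *rates* and transitions have integer *weights*. As in [BMR17, BMR23], clocks are bounded: every guard implicitly includes $x\le M$ for all $x\in X$.

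A *configuration* is a pair $(\ell,\nu)$ with $\nu\in[0,M]^X$. In a *move*, the owner of $\ell$ chooses a delay $d\geq0$ and a transition $(\ell,g,Y,\ell')$ with $\nu+d\models g$. The next configuration is $(\ell',(\nu+d)[Y:=0])$. The weight of the move is $d$ times the rate of $\ell$, plus the weight of the transition.

The weight $\mathrm{wt}(\rho)$ of a finite play is the sum of the weights of its moves. The payoff of a maximal play is its weight if it ends in a target, and $+\infty$ otherwise. The value $\mathrm{Val}(c)$ is the infimum, over Min's strategies from $c$, of the supremum of the payoffs of consistent plays. The value problem asks whether $\mathrm{Val}(c)\le\alpha$, for rational $c$ and $\alpha\in\mathbb Z\cup\{\pm\infty\}$.

**Regions.** Let $K\ge1$ be an integer. Valuations $\nu,\nu'$ lie in the same *$K$-region* if $K\nu$ and $K\nu'$ have the same integer parts, the same set of integral coordinates, and the same ordering of fractional parts.

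The states of the graph $\mathcal R_K$ are pairs of a location and a $K$-region. Its edges are classes of moves. Two moves are in the same class if they use the same transition and agree on the $K$-regions of both $\nu$ and $\nu+d$. Write $\mathcal R=\mathcal R_1$. States and edges of $\mathcal R_K$ project to $\mathcal R$.

We use the following standard facts [AD94]:

* Regions are convex.
* Every edge can be taken from every configuration of its source state. Hence strategies on $\mathcal R_K$ can be played in $G$.
* $\mathcal R_K$ can be built in time $2^{\mathrm{poly}(|G|)}K^{O(|X|)}$. For fixed $|X|$, the time is polynomial in $|G|$, $M$ and $K$.

A *cycle* is a non-empty closed path of $\mathcal R$, not necessarily simple. The game is *divergent* if no play following a cycle has weight in $(-1,1)$. It is *almost-divergent* [BMR18] if each strongly connected component (SCC) of $\mathcal R$ has a sign $s\in\{+1,-1\}$ such that every play $\rho$ following one of its cycles satisfies
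$$s\cdot\mathrm{wt}(\rho)\in\{0\}\cup[1,\infty).$$

Besides textbook facts on finite reachability and Büchi games, we use two published results.

**Fact A** [BMR17, Proposition 5 and Lemma 2]. In each SCC of a divergent game, either all plays following cycles have weight at least $1$, or all have weight at most $-1$. Thus divergent games are almost-divergent.

**Fact B** [FeR75, Ber80]. The truth of a first-order sentence of length $m$ over $(\mathbb R,+,<,0,1)$ can be decided by an alternating machine in time $2^{\mathrm{poly}(m)}$ with $O(m)$ alternations.

## 3. From recursive real formulas to games

We use three variables $x,y,z$, which range over $[0,1]$ and may be requantified. We also use finitely many unary and binary predicate symbols. A *formula* is built with $\wedge,\vee,\exists,\forall$, **without negation**, from:

* *tests* $f(x,y,z)\le0$, where $f$ is affine with integer coefficients written in unary;
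* *calls* $P(v)$ or $P(v,v')$, where $v,v'$ are distinct variables.

An equation abbreviates two tests. An empty disjunction is the test $1\le0$.

A *layer* assigns to every predicate a formula, called its *body*. The free variables of the body are among $x$ for a unary predicate, and among $x,y$ for a binary one.

A *program* consists of a call-free layer $\Delta_0$, followed by layers $\Delta_1,\dots,\Delta_h$ with repetition counts $N_1,\dots,N_h$ written in binary. Its depth is $D=\sum_jN_j$. Level $0$ uses $\Delta_0$, the next $N_1$ levels use $\Delta_1$, and so on. The relation $P_i$ is defined by the body of $P$ at level $i$, with all calls interpreted at level $i-1$.

**Lemma 5.** *From a program and a unary predicate $P$, one can construct in polynomial time a game with the restrictions of Theorem 1, an integer $\alpha$, a location $\ell_{\rm in}$, and configurations $c_a$ for $a\in[0,1]$, such that*
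$$\mathrm{Val}(c_a)\le\alpha\iff P_D(a),\qquad \mathrm{Val}(\ell_{\rm in},\mathbf 0)\le\alpha\iff P_D(0).$$
*The $c_a$ share one location, and their valuations depend affinely on $a$.*

*In time polynomial in $D$ and the program size, one can instead construct an acyclic such game with four clocks and $M=4$.*

**Proof.**

*Numerical semantics.* At each level, associate with a formula $\varphi$ a function $[\varphi]:[0,1]^3\to\mathbb R$. A test $f\le0$ gives $f$. Disjunctions and existential quantifiers give minima. Conjunctions and universal quantifiers give maxima. A call gives the function of the called body at the previous level, applied to the arguments.

By induction these functions are continuous, so all the extrema are attained. Consequently
$$\varphi\text{ holds at }r\iff[\varphi](r)\le0.\tag{1}$$

A call omits at least one variable, so we can put vacuous quantifiers directly in front of it. We may therefore assume that every call lies under exactly $\kappa$ quantifiers of its body, for a common $\kappa\ge1$. In this proof, write $v_1,v_2,v_3$ for $x,y,z$.

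*Rounds.* The clocks are $x_1,x_2,x_3,u,t$. Clock $t$ is never reset. Unless stated otherwise, locations belong to Min, and all rates and weights are $0$. A valuation *stores* $r\in[0,1]^3$ if
$$u=0,\qquad x_i=4-i-r_i\quad(i=1,2,3).$$

A *round* is a chain of six fresh locations $\ell_1,\ell_1',\ell_2,\ell_2',\ell_3,\ell_3'$.

* The transition leaving $\ell_i$ has guard $u\le i\wedge x_i=3$ and resets $x_i$.
* The transition leaving $\ell_i'$ has guard $u=i$. For $i=3$ it resets $u$.

Start a round with a valuation storing $r$. Then $\ell_i$ is entered with $u=i-1$ and $x_i=3-r_i$. The delay in $\ell_i$ is therefore $r_i$, and the delay in $\ell_i'$ is $1-r_i$. The round lasts three time units and ends with a valuation that again stores $r$.

If we delete the conjunct $x_i=3$, the owner of $\ell_i$ may choose any delay $r_i'\in[0,1]$ there. The round then replaces $r_i$ by $r_i'$ and preserves the other two coordinates. In both kinds of round, the clocks other than $t$ remain at most $4$.

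*Formulas.* For each body and each of the six permutations of the variables, take a copy of the permuted syntax tree. Make each node a location whose outgoing transitions require $u=0$. Let $\alpha$ be the maximum of $\sum_{i=0}^3|\gamma_i|$ over all tests $\gamma_0+\sum_{i=1}^3\gamma_iv_i\le0$ of the program.

1. At a conjunction, Max chooses a child. At a disjunction, Min does.

2. A quantifier over $v_i$ leads to a round without the conjunct $x_i=3$, and then to its child. Location $\ell_i$ belongs to Min for $\exists$ and to Max for $\forall$.

3. A test with $f=\gamma_0+\sum_i\gamma_iv_i$ leads to $\alpha$ consecutive rounds. In the $j$-th round, $\ell_i$ has rate $1$ if $\gamma_i\ge j$, and $\ell_i'$ has rate $1$ if $-\gamma_i\ge j$. Put $\beta=\sum_{i\geq1,\,\gamma_i<0}|\gamma_i|$. These rounds cost $\beta+\sum_i\gamma_ir_i$ in total. A final transition to the target has weight $\alpha+\gamma_0-\beta\ge0$. The whole test thus costs $\alpha+f(r)$.

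4. A call $P'(v_i,v_j)$ has one transition for each layer. It leads to the root of that layer's body of $P'$, in the copy where $v_1,v_2$ are renamed $v_i,v_j$. Unary calls are treated in the same way. Put $t_e=3+3\kappa(D-e)$. If the layer occupies levels $e_1,\dots,e_2$, the transition has guard $t_{e_2}\le t\le t_{e_1}$.

The location $\ell_{\rm in}$ starts one extra round, in which the guard leaving $\ell_i$ is replaced by $u=i-1$. From the zero valuation, this round ends at $t=3$ and stores $(0,0,0)$. It leads to the root of the body of $P$ at level $D$. Let $c_a$ be the configuration at this root that has $t=3$ and stores $(a,0,0)$.

Exactly $3\kappa$ time units pass between entering a body and reaching one of its calls. Hence level $e$ is entered at time $t_e$, and each call has exactly one enabled transition, which leads to the correct layer. Choose $M\ge4$ larger than the duration of all these plays. Polynomially many bits suffice.

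No cost is incurred before a test. By induction on the level, and then on the formula, the value at node $\varphi$ with $r$ stored is $\alpha+[\varphi](r)$. Together with (1), this proves both equivalences.

Every closed path of locations contains a complete round. A cycle of $\mathcal R$ could be followed arbitrarily often, which would make $t$ exceed $M$. So $\mathcal R$ is acyclic, and the game is divergent.

For the acyclic version, make a separate copy of the bodies for each level. Direct the calls at level $e$ to level $e-1$, and delete $t$. ∎

**Remark.** No play from the configurations used above gets stuck. If every non-target configuration is required to have a move, add an unguarded transition to the target from each non-target location. Give it weight $\alpha+1$ at Min's locations and $0$ at Max's. All weights are non-negative, and Max moves only at rate $0$ and before any cost is incurred. So the two equivalences are preserved.

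## 4. The lower bounds

Fix an alternating Turing machine with one semi-infinite tape. Restricting to one tape costs a quadratic slowdown and no alternations. Each configuration is existential, universal, accepting or rejecting, and exactly the first two kinds have successors. A *phase* of a computation is a maximal block of existential configurations or a maximal block of universal ones.

**Lemma 6.** *Let an input $\omega$ and a binary integer $N$ be given, with $|\omega|<2^N$. Suppose that every computation on $\omega$ has fewer than $2^N$ steps and at most $N$ phases. In polynomial time one can construct a program of depth $D=3N+O(|\omega|+1)$, with a unary predicate $\mathrm A$, such that $\mathrm A_D(0)$ holds if and only if the machine accepts $\omega$.*

**Proof.** Put $L=2^N$. Write machine configurations as words in $\Sigma^L$, where $\Sigma=\{0,\dots,k-1\}$ and $k\ge2$. The blank is $0$, and the letter under the head also records the state.

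For words $c,c'$ of equal length, let $c\,E\,c'$ mean that $c=c'$, or that $c$ is an existential configuration and $c'$ is a successor of it. Define $U$ in the same way for universal configurations. Let $E^L$ and $U^L$ be the $L$-fold compositions.

*Step 1: acceptance.* Let $\mathcal A_0\subseteq\Sigma^L$ be the set of accepting configurations. Let $c\in\mathcal A_{j+1}$ if and only if
$$\exists c'\in\Sigma^L\ \Big(c\,E^L\,c'\ \wedge\ \forall c''\in\Sigma^L\ \big(\neg(c'\,U^L\,c'')\ \vee\ c''\text{ is universal}\ \vee\ c''\in\mathcal A_j\big)\Big).\tag{2}$$
We claim that the machine accepts $\omega$ exactly when its initial configuration is in $\mathcal A_N$.

Consider only configurations reachable from the initial one. On these, $E^L$ and $U^L$ are the transitive closures of $E$ and $U$. Call a configuration *good* if the machine accepts from it. Since the computation tree is finite:

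* $c$ is good if and only if $c\,E^L\,c'$ for some good $c'$, and then $c'$ can be chosen non-existential;
* $c'$ is good if and only if every non-universal $c''$ with $c'\,U^L\,c''$ is good.

By induction, every configuration in $\mathcal A_j$ is good.

Conversely, we show that a good $c$ whose computations have at most $j$ phases lies in $\mathcal A_j$. For $j=0$, it is accepting. For $j>0$, choose $c'$ good and non-existential as above, and let $c''$ be non-universal with $c'\,U^L\,c''$. Then $c''$ is good. Either $c$ is halting and $c''=c$, or the path from $c$ to $c''$ completes a phase. In both cases, computations from $c''$ have at most $j-1$ phases, so $c''\in\mathcal A_{j-1}$. This proves the claim.

*Step 2: regular properties of long words.* Put $b=k^2$ and $\Gamma=\{0,\dots,b-1\}$. Encode a word $c$ over $\Gamma$ as $\langle c\rangle=\sum_{i\ge1} c_ib^{-i}$. This encoding is injective on words of a given length.

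For words $c,c'$ over $\Sigma$ of equal length, let $c\otimes c'$ be the word with letters $kc_i+c_i'$. Then
$$\langle c\otimes c'\rangle=k\langle c\rangle+\langle c'\rangle.$$

The following languages over $\Gamma$ are regular and depend only on the machine:

* $\mathrm{All}=\Gamma^*$, $\mathrm{Word}=\Sigma^*$ and $\mathrm{Bad}=\Gamma^*\setminus\Sigma^*$;
* the sets $\mathrm{Acc}$ and $\mathrm{Univ}$ of accepting and of universal configurations;
* $\mathrm{StepE}=\{c\otimes c':c\,E\,c'\}$ and $\mathrm{NoStepU}=\{c\otimes c':\neg(c\,U\,c')\}$.

Take one deterministic automaton, with initial state $q_0$, that recognises each of them with a suitable set of final states.

In the layers below, a predicate that is not mentioned calls itself, and so keeps its meaning. In $\Delta_0$, such a predicate is false.

**Layer $\Delta_0$:**
$$\mathrm{Sh}(x,y):=(x=by),\qquad \mathrm{Run}^{q,q'}(x):=\bigvee_{a\,:\,q\xrightarrow{a}q'}(bx=a).$$

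**Layer $\Delta_1$, repeated $N$ times:**
$$\mathrm{Sh}(x,y):=\exists z\,\big(\mathrm{Sh}(x,z)\wedge\mathrm{Sh}(z,y)\big),$$
$$\mathrm{Run}^{q,q'}(x):=\bigvee_{q''}\exists y\,\Big(\mathrm{Run}^{q,q''}(y)\wedge\exists z\,\big(x=y+z\wedge\exists y\,(\mathrm{Sh}(y,z)\wedge\mathrm{Run}^{q'',q'}(y))\big)\Big).$$

By induction on $i\le N$:

* $\mathrm{Sh}_i(x,y)$ holds if and only if $y=xb^{-2^i}$;
* $\mathrm{Run}_i^{q,q'}(x)$ holds if and only if $x$ encodes a word of length $2^i$ leading from $q$ to $q'$.

The second induction step is the identity $\langle cc'\rangle=\langle c\rangle+b^{-2^i}\langle c'\rangle$ for words of length $2^i$. All the required witnesses lie in $[0,1]$.

For each language $\mathcal L$ listed above, let $\mathcal L(v)$ abbreviate the disjunction of the calls $\mathrm{Run}^{q_0,q}(v)$ over its final states $q$. In all later layers, this says that $v$ encodes a word of $\mathcal L\cap\Gamma^L$.

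*Step 3: universal quantification without negation.*

**Layer $\Delta_2$, used once:**
$$\begin{aligned}
\mathrm{Near}(x,y)&:=\mathrm{All}(y)\wedge\exists z\,\big(x=y+z\wedge\exists y\,\mathrm{Sh}(y,z)\big),\\
\mathrm{Reach}(x,y)&:=\exists z\,\big(z=kx+y\wedge\mathrm{StepE}(z)\big),\\
\mathrm{NoReach}(x,y)&:=\exists z\,\big(z=kx+y\wedge\mathrm{NoStepU}(z)\big),\\
\mathrm A(x)&:=\mathrm{Acc}(x).
\end{aligned}$$

Put $\delta=b^{-L}$. Then $\mathrm{Near}(x,y)$ says that $y\in\{0,\delta,\dots,1-\delta\}$ and $y\le x\le y+\delta$. For $v\in\{x,y\}$, abbreviate
$$\mathsf{Rd}_v\,\varphi:=\exists v\,\big(\mathrm{Near}(z,v)\wedge(\mathrm{Bad}(v)\vee\varphi)\big).$$

Let $F_1,F_2$ be properties of a real number. They may have fixed parameters, but must not depend on $z$. Then
$$\forall z\,\big(\mathsf{Rd}_yF_1(y)\vee\mathsf{Rd}_xF_2(x)\big)\iff\forall c\in\Sigma^L\,\big(F_1(\langle c\rangle)\vee F_2(\langle c\rangle)\big).\tag{3}$$

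For the forward direction, take $z=\langle c\rangle+\delta/2$. The only $v$ with $\mathrm{Near}(z,v)$ is $\langle c\rangle$, and it does not satisfy $\mathrm{Bad}$.

For the converse, every $z\in[0,1]$ has some $v$ with $\mathrm{Near}(z,v)$. This $v$ either satisfies $\mathrm{Bad}$ or encodes a word of $\Sigma^L$. In both cases it witnesses one of the disjuncts. The same proof gives (3) with a single disjunct.

*Step 4: long computations.*

**Layer $\Delta_3$, repeated $N$ times:**
$$\begin{aligned}
\mathrm{Reach}(x,y)&:=\exists z\,\big(\mathrm{Word}(z)\wedge\mathrm{Reach}(x,z)\wedge\mathrm{Reach}(z,y)\big),\\
\mathrm{NoReach}(x,y)&:=\forall z\,\big(\mathsf{Rd}_y\,\mathrm{NoReach}(x,y)\ \vee\ \mathsf{Rd}_x\,\mathrm{NoReach}(x,y)\big).
\end{aligned}$$

After $i$ repetitions, the following hold for all $c,c'\in\Sigma^L$:
$$\mathrm{Reach}(\langle c\rangle,\langle c'\rangle)\iff c\,E^{2^i}c',\qquad \mathrm{NoReach}(\langle c\rangle,\langle c'\rangle)\iff\neg(c\,U^{2^i}c').$$
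The case $i=0$ is given by $\Delta_2$. The induction step for $\mathrm{Reach}$ is immediate. For $\mathrm{NoReach}$, equivalence (3) turns the body into the statement that every $c''\in\Sigma^L$ fails $c\,U^{2^i}c''$ or fails $c''\,U^{2^i}c'$.

**Layer $\Delta_4$, repeated $N$ times:**
$$\mathrm A(x):=\exists y\,\Big(\mathrm{Word}(y)\wedge\mathrm{Reach}(x,y)\wedge\forall z\ \mathsf{Rd}_x\big(\mathrm{NoReach}(y,x)\vee\mathrm{Univ}(x)\vee\mathrm A(x)\big)\Big).$$
By (2) and (3), after $j$ repetitions $\mathrm A(\langle c\rangle)$ holds if and only if $c\in\mathcal A_j$, for all $c\in\Sigma^L$.

*Step 5: the input.* Write the initial configuration as $a_1\cdots a_m0^{L-m}$, with $m=\max(1,|\omega|)$. For $j=1,\dots,m$, in this order, add one layer
$$\mathrm A(x):=\exists y\,\big(by=a_j+x\wedge\mathrm A(y)\big).$$
Then $\mathrm A_D(0)$ holds if and only if $\mathrm A(\sum_ja_jb^{-j})$ held at the end of Step 4. By Step 1, this is equivalent to acceptance. ∎

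**Hardness in Theorems 1 and 2.** For a language in $\mathrm{A2EXP(exp)}$, apply Lemma 6 with $N=2^{p(|\omega|)}$ for a suitable polynomial $p$. This $N$ has polynomially many bits, so the five-clock construction of Lemma 5 gives a polynomial-time reduction.

For a language in $\mathrm{AEXP(poly)}$, take $N=p(|\omega|)$ and use the acyclic construction. The resulting game is divergent, has four clocks, and can be written in unary. ∎

**Proof of Theorem 3.** Use only $\Delta_0$ and $\Delta_1$, with $b=2$ and a one-state automaton over $\{0,1\}$. Then $\mathrm{Run}_N$ holds at exactly $2^{2^N}$ points. By Lemma 5, the set $\{a:\mathrm{Val}(c_a)\le\alpha\}$ is finite and has that size.

A convex set on which $\mathrm{Val}$ is affine contains at most one of the corresponding configurations. Otherwise the value would be at most $\alpha$ on the whole segment between two of them. So at least $2^{2^N}$ pieces are needed.

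Take $N=2^p$ in the five-clock construction and $N=p$ in the acyclic one. In the latter, both the depth and the size of the region graph are $O(p)$. ∎

## 5. An exponential horizon

In this section $G$ is almost-divergent. Let $n$ be the number of states plus the number of edges of $\mathcal R$. Let $W\ge1$ bound the absolute values of all rates and transition weights. Then $w=(M+1)W$ bounds the absolute weight of a move. Both $n$ and $w$ are at most exponential in $|G|$.

Call a computation *efficient* if it takes exponential time in general, and polynomial time when the number of clocks is fixed and numbers are unary.

A *zero cycle* is a cycle all of whose plays have weight $0$. An edge of $\mathcal R$ is *neutral* if it lies on a zero cycle, and *active* otherwise. We use the same words for moves. In a divergent game every move is active.

**Lemma 7.** *Every cycle of neutral edges is a zero cycle. If there is a neutral path from $q$ to $q'$, there is one from $q'$ to $q$ of length less than $n$.*

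**Proof.** Describe a play by its initial valuation and its delays. The plays following a fixed path form a non-empty convex set, on which the weight is affine. Hence a cycle in an SCC of sign $s$ is either a zero cycle or has $s\cdot\mathrm{wt}\ge1$ on all its plays.

If $\pi\pi'$ is a zero cycle, so is its rotation $\pi'\pi$. Indeed, plays following $(\pi'\pi)^j=\pi'(\pi\pi')^{j-1}\pi$ have weight bounded independently of $j$.

A concatenation of zero cycles at the same state is a zero cycle. By rotating, concatenating and rotating back, we see that inserting one zero cycle into another gives a zero cycle.

Let $e_1\cdots e_j$ be a neutral path. Choose paths $\pi_i$ such that each $e_i\pi_i$ is a zero cycle. Then $\pi_j\cdots\pi_1$ is a neutral return path. A shortest neutral return path has length less than $n$.

By repeated insertion, $e_1\cdots e_j\pi_j\cdots\pi_1$ is a zero cycle. Suppose $e_1\cdots e_j$ is itself a cycle. Then both halves are closed paths in the same SCC, so their weights have the same weak sign. These weights sum to $0$, so both are $0$. ∎

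**Estimated weights.** Fix a clock $x$. For a move from $\nu$ with delay $d$, the number
$$\hat d=\big(\lfloor K(\nu(x)+d)\rfloor-\lfloor K\nu(x)\rfloor\big)/K$$
depends only on the edge $e$ of $\mathcal R_K$ containing the move. It lies in $[0,M]$ and is within $1/K$ of $d$. Let $\mathrm{est}(e)$ be the weight of the move computed with $\hat d$ in place of $d$. Then
$$\mathrm{est}(e)\in\tfrac1K\mathbb Z,\qquad|\mathrm{est}(e)|\le w,\qquad|\mathrm{est}(e)-\mathrm{wt}(\text{move})|\le W/K.\tag{4}$$
Extend $\mathrm{est}$ additively to paths.

This lets us compute the neutral edges and the signs efficiently. By Lemma 7, each neutral edge lies on a zero cycle of length at most $n$. An SCC containing an active edge has a non-zero cycle of length at most $n$, which determines its sign. The remaining SCCs have only zero cycles, and we give them sign $+1$.

Take $K=3nW$. For a cycle of length at most $n$, the estimate of any lift to $\mathcal R_K$ is within $1/3$ of the weight of a play following it. It therefore tells us whether the cycle is zero, positive or negative. So, for each first edge, it suffices to search the graph of triples (state of $\mathcal R_K$, length at most $n$, accumulated estimate).

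**Lemma 8.** *Let $\rho$ be a finite play with $m$ active moves.*

*(a) We have $|\mathrm{wt}(\rho)|\le(m+1)nw$.*

*(b) If $\rho$ stays in an SCC of sign $s$, then $s\cdot\mathrm{wt}(\rho)\ge m/n-3nw$.*

**Proof.** Every path splits into consecutive pieces consisting of cycles and at most $n-1$ single edges. To obtain them, go to the last visit of the current state, take one edge, and repeat.

By Lemma 7, a neutral play therefore has absolute weight at most $(n-1)w$. This gives (a).

The same splitting shows that every play within an SCC of sign $s$ has $s\cdot\mathrm{wt}\ge-nw$. This proves (b) for $m=0$. Otherwise, some active edge occurs $j\ge m/n$ times. Cut $\rho$ just before each occurrence. We obtain a prefix, $j-1$ non-zero cycles, and a suffix. Hence $s\cdot\mathrm{wt}(\rho)\ge j-1-2nw\ge m/n-3nw$. ∎

**Lemma 9.** *Put $B=6n^2w$. One can efficiently partition the states of $\mathcal R$ into $Q_+,Q_-,Q_0$, so that $\mathrm{Val}=+\infty$ on $Q_+$, $\mathrm{Val}=-\infty$ on $Q_-$, and $|\mathrm{Val}|\le B$ on $Q_0$. From outside $Q_+$, Min can force a target within $n$ moves without visiting $Q_+$.*

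**Proof.** Let $Q_+$ be the set of states from which Min cannot force a target in $\mathcal R$. The value there is $+\infty$. Elsewhere, her attractor strategy gives the last assertion and the bound $\mathrm{Val}\le nw$.

Call an edge *descending* if it is active and lies inside an SCC of sign $-1$. Consider the following Büchi game on $\mathcal R$. Min loses on reaching a target or $Q_+$. Otherwise she wins if and only if infinitely many descending edges are taken. Let $Q_-$ be her winning set, and let $Q_0$ consist of the states in neither $Q_+$ nor $Q_-$. Büchi games are solvable in polynomial time and have memoryless winning strategies.

From $Q_-$, a play consistent with Min's winning strategy eventually stays in one negative SCC and makes infinitely many active moves. By Lemma 8(b), its accumulated weight tends to $-\infty$. For any $j$, Min can switch to the attractor strategy once the weight is below $-j$. This guarantees at most $-j+nw$, so the value is $-\infty$.

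From $Q_0$, let Max follow a memoryless winning strategy, and avoid the targets if the play enters $Q_+$. A resulting play that reaches a target never visits $Q_+$. It uses each descending edge at most once, since otherwise Min could repeat a cycle containing that edge forever and win the Büchi game.

Split this play into at most $n$ segments within SCCs and at most $n$ connecting moves.

* The segments in positive SCCs have total weight at least $-3n^2w$, by Lemma 8(b).
* The segments in negative SCCs contain at most $n$ active moves altogether. Their total weight is at least $-2n^2w$, by Lemma 8(a).
* The connecting moves have total weight at least $-nw$.

So the payoff is at least $-B$. ∎

Put $H=32n^4w$. The *truncated game* $G_H$ is played like $G$, with these stopping rules in order of priority:

1. At a target, the payoff is the accumulated weight.
2. In $Q_+$ or $Q_-$, the payoff is $+\infty$ or $-\infty$ respectively.
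3. After $H$ active moves, the payoff is $+\infty$.

Infinite plays have payoff $+\infty$.

**Lemma 10.** *The games $G_H$ and $G$ have the same values.*

**Proof.** It suffices to consider a configuration $c$ in $Q_0$. A strategy that guarantees a real bound $a$ in $G_H$ extends to one that guarantees $a$ in $G$: on entering $Q_-$, Min continues with a strategy whose guarantee is sufficiently negative. So truncation does not decrease the value.

For the converse, fix $0<\eta\le1$ and a strategy $\sigma$ guaranteeing $\mathrm{Val}(c)+\eta$ in $G$. Every finite play $\rho$ from $c$ to $c'$ consistent with $\sigma$ satisfies
$$\mathrm{wt}(\rho)+\mathrm{Val}(c')\le\mathrm{Val}(c)+\eta.$$
Thus $c'$ is not in $Q_+$, and $\mathrm{wt}(\rho)\le2B+1$ if $c'$ is in $Q_0$.

In $G_H$, let Min follow $\sigma$ until the accumulated weight drops below $-2B$, and then switch to the attractor strategy.

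Consider an initial part of the play that stays in $Q_0$ and whose prefixes all have weight at least $-2B$. Each of its SCC segments has absolute weight at most $4B+1$. By Lemma 8(b), this part has at most $n^2(4B+1+3nw)+n$ active moves. At most one further move precedes the switch or the end of the game, and at most $n$ moves follow the switch. The total number of active moves is at most $31n^4w<H$, so rule 3 never applies.

If Min switches, the payoff is at most $-2B+nw\le-B\le\mathrm{Val}(c)$. If she does not, the play is consistent with $\sigma$. It is then finite, with payoff at most $\mathrm{Val}(c)+\eta$. Letting $\eta$ tend to $0$ completes the proof. ∎

## 6. The upper bounds in Theorems 1 and 2

Let $G$ be divergent. Lemma 9 settles infinite thresholds, so let $\alpha$ be finite. Call a configuration *live* if it is in $Q_0$ and is not a target.

Define $V_i$ to be $0$ on targets and $\pm\infty$ on $Q_\pm$. On live configurations, put $V_0=+\infty$ and
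$$V_{i+1}(c)=\operatorname*{opt}_{c\to c'\text{ of weight }v}\big(v+V_i(c')\big),$$
where opt is the infimum at Min's locations and the supremum at Max's. Every move is active, so $V_H$ is the value of $G_H$. By Lemma 10, $V_H=\mathrm{Val}$.

Represent a configuration by $|X|+1$ reals, one of which is the index of its location. The following properties have formulas over $(\mathbb R,+,<,0,1)$ of length polynomial in $n$ and $|G|$:

* $\mathrm{Tgt}(c)$, $\mathrm{Live}(c)$, $\mathrm{Neg}(c)$ and $\mathrm{Min}(c)$, saying that $c$ is a target, is live, is in $Q_-$, or belongs to Min;
* $\mathrm{Move}(c,c',v)$, saying that there is a move from $c$ to $c'$ of weight $v$.

Multiplication by a binary constant is expressed by repeated doubling with auxiliary variables. Define
$$\Phi_0(c,a):=\mathrm{Neg}(c)\vee(\mathrm{Tgt}(c)\wedge a\ge0),$$
$$\begin{aligned}
\Phi_{i+1}(c,a):={}&\Phi_0(c,a)\ \vee\ \Big(\mathrm{Live}(c)\wedge\forall\eta>0\ \exists c',v'\ \Big[\mathrm{Move}(c,c',v')\ \wedge\\
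&\quad\forall c'',v'',a''\,\big(\Theta\rightarrow\Phi_i(c'',a'')\big)\Big]\Big),
\end{aligned}$$
where $\Theta$ is
$$\mathrm{Move}(c,c'',v'')\ \wedge\ a''+v''=a+\eta\ \wedge\ \big(\mathrm{Min}(c)\rightarrow(c''=c'\wedge v''=v')\big).$$

We claim that $\Phi_i(c,a)$ holds if and only if $V_i(c)\le a$. This is clear for $i=0$ and for configurations that are not live. Assume it for $i$, and let $c$ be live.

* If $c$ belongs to Min, $\Phi_{i+1}$ says that for every $\eta>0$, some move satisfies $v'+V_i(c')\le a+\eta$.
* If $c$ belongs to Max, it says that a move exists and that, for every $\eta>0$, all moves satisfy this inequality.

In both cases this is equivalent to $V_{i+1}(c)\le a$.

The recursive subformula $\Phi_i(c'',a'')$ occurs only once in $\Phi_{i+1}$. Hence the sentence $\Phi_H(c,\alpha)$ has length polynomial in $H$, $n$ and the input size. It has exponential length and can be constructed in exponential time. Fact B decides it in $\mathrm{A2EXP(exp)}$. This completes the proof of Theorem 1.

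With a fixed number of clocks and unary numbers, $n$, $w$ and $H$ are polynomial. The sentence is then constructed in polynomial time, and Fact B gives $\mathrm{AEXP(poly)}$.

For an acyclic game, regions are unnecessary. Let $\mathrm{Neg}$ be false, let every non-target configuration be live, and replace $H$ by the number of locations. The same induction applies. A stuck non-target configuration satisfies no $\Phi_i$, in agreement with its value $+\infty$, and the value $-\infty$ does not occur. The sentence again has polynomial length. This completes the proof of Theorem 2. ∎

## 7. Approximation: proof of Theorem 4

By Lemma 9 we can detect infinite values, so assume the initial configuration $c$ is in $Q_0$. By Lemma 10 we may work in $G_H$. Put
$$K=HnW/\varepsilon.$$

A play can contain arbitrarily many neutral moves, so we cannot simply add up the errors in (4). Instead, we estimate a whole neutral stretch from its endpoints.

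Let $q$ be a state of $\mathcal R$ and $r$ a state of $\mathcal R_K$. Suppose that a neutral path, possibly empty, leads from $q$ to the projection of $r$. By Lemma 7 there is a neutral return path of length less than $n$. Fix a lift $\pi(r,q)$ of such a path to $\mathcal R_K$, starting at $r$, and define
$$\psi(q,r)=-\mathrm{est}(\pi(r,q)).$$

Let $\rho$ be any neutral play that starts in $q$ and ends in $r$. It can be extended along $\pi(r,q)$. The extended play is empty or follows a neutral cycle of $\mathcal R$, so its weight is $0$. By (4),
$$|\mathrm{wt}(\rho)-\psi(q,r)|\le(n-1)W/K,\tag{5}$$
whatever the length of $\rho$.

An edge entering a target lies on no cycle and is therefore active. So a play of $G_H$ that reaches a target consists of at most $H$ blocks, each a neutral stretch followed by one active move.

Define the *modified payoff* of such a play by replacing the weight of each block by $\psi(q,r)+\mathrm{est}(e)$. Here $q$ and $r$ are the endpoints of the stretch, and $e$ is the edge of $\mathcal R_K$ containing the active move. Leave infinite payoffs unchanged.

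By (4) and (5), each finite payoff changes by at most $HnW/K=\varepsilon$. Therefore the value changes by at most $\varepsilon$.

The modified payoff depends only on the path in $\mathcal R_K$. It can be computed along that path by remembering:

* the state of $\mathcal R$ at which the current stretch began;
* the number of active moves so far, which is at most $H$;
* the sum for the completed blocks, which is a multiple of $1/K$ of absolute value at most $Hnw$.

The product of $\mathcal R_K$ with this memory has size $2^{\mathrm{poly}(|G|)}K^{O(|X|)}$. For each possible sum $\theta$, deciding whether Min can guarantee a modified payoff of at most $\theta$ is a reachability game on this product. Winning strategies of either player transfer to the timed game.

The modified payoff takes only finitely many values, and the modified value is finite. So that value is the least $\theta$ for which Min wins. We output this $\theta$, which is within $\varepsilon$ of $\mathrm{Val}(c)$.

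Since $HnW$ is exponential in the input size $m$, the total running time is $2^{\mathrm{poly}(m)}(1/\varepsilon)^{O(|X|)}$. ∎
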